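# The essentially free spectrum is empty or consists of all successor cardinals

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: We prove in ZFC the conjecture of Mekler and Shelah that a variety in a countable vocabulary has almost free, essentially free, non-free algebras either in no uncountable cardinality or in exactly the successor cardinalities. In the first case every uncountable essentially free algebra is free. For an arbitrary vocabulary the same holds above the size of the vocabulary, and this bound is sharp.

## Introduction and notation

Let $T$ be a nontrivial **variety** in a vocabulary $\tau$ of finitary function symbols, and put $\theta=|\tau|+\aleph_0$. The main case is $\theta=\aleph_0$. An **algebra** is a nonempty model of $T$. We write $\langle X\rangle$ for the subalgebra generated by $X$, $F(X)$ for the free algebra on $X$, and $F_\lambda$ for the free algebra on $\lambda$ generators. The **rank** of an algebra is the least size of a generating set. Above $\theta$, rank and cardinality agree.

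For a set $X$ of new variables, $A[X]$ is the free product $A*F(X)$. We form $A[X]$ only when $A$ embeds into a free algebra, so the variables are distinct elements outside $A$. The algebra $A$ is a retract of $A[X]$. More generally, if $A$ is a retract of $B$ and $X\subseteq Y$, then $A[X]$ is a retract of $B[Y]$, and we regard it as a subalgebra. Pushouts are written $A'*_AB$, and $*_A\{B:s\in S\}$ is the free product over $A$ of copies of $B$ indexed by $S$.

Let $A\subseteq B$. A set $E\subseteq B$ is a **basis of $B$ over $A$** if the natural map $A[E]\to B$ is an isomorphism. We say that $B/A$ is **free** if there is such a basis, and **essentially free** if $B[W]/A$ is free for some $W$. An algebra $M$ is **essentially free** if $M[W]$ is free for some $W$.

Let $M$ have uncountable rank $\lambda$. If $\lambda$ is regular, $M$ is **almost free** if it is the union of a continuous increasing chain of length $\lambda$ of free subalgebras of rank $<\lambda$. If $\lambda$ is singular, we require that for arbitrarily large regular $\kappa<\lambda$, the sets generating a free subalgebra include a club of $[M]^{<\kappa}$ (see Remark 2.5). The **essentially free spectrum** $\mathrm{EINC}(T)$ is the class of uncountable ranks of algebras which are almost free and essentially free without being free. By a successor cardinal we always mean an infinite one.

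Mekler and Shelah [MeSh2] conjectured that for countable $\tau$ the only possible spectra are the empty class and the class of all successor cardinals. By [MeSh1] this is true for varieties in which the Eklof–Mekler construction principle fails. For general varieties, Mekler, Shelah and Spinas [MSS] showed that $\mathrm{EINC}(T)$ contains only successor cardinals, and that it contains all of them if it contains one of the form $(\mu^{\aleph_0})^+$. Their hypothesis is never met by $\aleph_1$, by any other cardinal $\le 2^{\aleph_0}$, or by the successor of a cardinal of countable cofinality. We remove it, and we show that the given non-free algebra need not even be almost free.

**Theorem.** *For every variety $T$ exactly one of the following holds.*

(A) *Every essentially free algebra of cardinality $>\theta$ is free.*

(B) *$\mathrm{EINC}(T)$ is the class of all successor cardinals, and there are essentially free non-free algebras of every uncountable rank.*

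*In particular, if $\tau$ is countable, then $\mathrm{EINC}(T)$ is empty or is the class of all successor cardinals.*

The dividing line is the property $\mathrm{Pr}_1(T)$ introduced in [MSS]. There, cardinal arithmetic serves to make many countable configurations isomorphic over a common root. We show in Sections 1 and 2 that the freeness of an essentially free algebra depends only on the existence of certain single elements. Such an element is described by finitely many terms and parameters, so in Section 3 Fodor's lemma suffices. Section 4 shows that $\theta$ cannot be lowered, and Section 5 gives an application to projective algebras.

The construction in Theorem 3.3 is that of [MSS], and for countable $\tau$ Theorem 2.4 is due to [Sh] and [MSS]. We prove both in the generality needed here. The closed sets of Section 2 go back to Kaplansky [Ka], and similar sets are used in [MSS]. For modules, Theorem 1.3 amounts to Eilenberg's swindle (see [Ba]). Theorem 2.3 is analogous to Ščepin's characterization of the free Boolean algebras among the projective ones (see [Ko]).

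## 1. Infinitely many stably primitive elements make an extension free

If $A\subseteq B$ and $h:A\to A'$ is a homomorphism, we call $(A'*_AB)/A'$ the **base change** of $B/A$ along $h$. The universal properties give two rules.

(1) $A'*_A(B[W])=(A'*_AB)[W]$. In particular $A'*_AA[W]=A'[W]$.

(2) If $A\subseteq A'$ and $h:A'\to A$ is a retraction, then the base change of $(A'*_AB)/A'$ along $h$ is $B/A$.

**Definition 1.1.** Let $A\subseteq B$. An element $y\in B$ is **stably primitive in $B/A$** if, for some $W$, it belongs to a basis of $B[W]$ over $A$.

**Lemma 1.2.**

(a) *Base change preserves freeness and essential freeness of extensions, and it takes stably primitive elements to stably primitive elements.*

(b) *Let $A\subseteq B\subseteq D$ with $D/B$ essentially free, and let $y\in B$. Then $y$ is stably primitive in $B/A$ if and only if it is stably primitive in $D/A$.*

(c) *Let $(A_\xi:\xi\le\delta)$ be a continuous increasing chain. For $\xi<\delta$ let $E_\xi$ be a basis of $A_{\xi+1}[W_\xi]$ over $A_\xi$, where the $W_\xi$ are pairwise disjoint. Then the $E_\xi$ together form a basis of $A_\delta[\bigcup_\xi W_\xi]$ over $A_0$.*

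*In particular, if all steps of such a chain are free (essentially free), then so is $A_\delta/A_0$, and an element which is stably primitive in one of the steps is stably primitive in $A_\delta/A_0$.*

PROOF: (a) If $B[W]=A[E]$, then $(A'*_AB)[W]=A'[E]$ by (1). This also shows that $A'$ embeds into $A'*_AB$.

(b) Write $D[W]=B[E]$. Then $D[V][W]=B[V][E]$ for every set $V$ of new variables. If either $B[V]$ or $D[V]$ has a basis over $A$ containing $y$, then so has this algebra.

(c) Suppose we are given a homomorphism from $A_0$ to an algebra $K$, and maps $E_\xi\to K$ for all $\xi$. A homomorphism $A_\xi\to K$ and the map on $E_\xi$ have a unique common extension to $A_{\xi+1}[W_\xi]$. This extension consists of a homomorphism $A_{\xi+1}\to K$ and a map $W_\xi\to K$. By recursion, taking unions at limits, the given data extend to exactly one homomorphism $A_\delta[\bigcup_\xi W_\xi]\to K$. ∎

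**Theorem 1.3.** *Let $A$ be the union of a chain $A_0\subseteq A_1\subseteq\cdots$ in which every $A_{n+1}/A_n$ has a stably primitive element. If $A$ is countably generated over $A_0$, then $A/A_0$ is free.*

PROOF: Let $y_n$ be stably primitive in $A_{n+1}/A_n$. Choose an infinite cardinal $\chi$ bounding the sizes of the sets of variables and of the bases which witness this. For any set $V$ of $\chi$ variables, $A_{n+1}[V]$ then has a basis over $A_n$ of size $\chi$ containing $y_n$. Splitting $V$ into countably many sets of size $\chi$ and applying Lemma 1.2(c), we obtain:

(3) For every $n$ and every set $V$ of $\chi$ variables, $A[V]$ has a basis over $A_n$ of size $\chi$ which contains the distinct elements $y_n,y_{n+1},\dots$

Fix a set $W$ of $\chi$ variables and put $H=A[W]$.

**Claim.** *For every finite $U\subseteq H$ and every $n$, there is an automorphism $f$ of $H$ which fixes $A_n$ pointwise and maps $U$ into $A$.*

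PROOF: Increasing $n$, we may assume that $U\subseteq\langle A_n\cup\{w_0,\dots,w_{k-1}\}\rangle$ for distinct $w_i\in W$. By (3) for $V=W\setminus\{w_0,\dots,w_{k-1}\}$, the algebra $H$ has a basis over $A_n$ of size $\chi$ containing $w_0,\dots,w_{k-1}$. By (3) for $V=W$, it has another one containing $y_n,\dots,y_{n+k-1}$. Take a bijection from the first basis to the second which sends $w_i$ to $y_{n+i}$. It induces the required automorphism. ∎

Let $\{a_i:i<\omega\}$ generate $A$ over $A_0$. We construct bases $E_i$ of $H$ over $A_0$ and finite sets $X_i\subseteq E_i\cap A$ such that
$$X_i\subseteq X_{i+1}\quad\text{and}\quad a_i\in\langle A_0\cup X_{i+1}\rangle .$$
Take $E_0$ from (3), and let $X_0=\emptyset$. Given $E_i$ and $X_i$, choose a finite $U$ with $X_i\subseteq U\subseteq E_i$ and $a_i\in\langle A_0\cup U\rangle$. Choose $n$ with $X_i\cup\{a_i\}\subseteq A_n$, and let $f$ be given by the Claim. Put $E_{i+1}=f(E_i)$ and $X_{i+1}=f(U)$. The requirements hold because $f$ fixes $A_0\cup X_i\cup\{a_i\}$ pointwise.

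Let $X=\bigcup_iX_i$. The natural map $A_0[X]\to A$ is onto. It is injective on each $A_0[X_i]$, since $X_i$ is part of a basis over $A_0$. Hence it is an isomorphism. ∎

## 2. No limit cardinal belongs to EINC(*T*)

In this section $M$ is an essentially free algebra of uncountable rank $\lambda$. Fix $Z$ such that $G=M[Z]$ is free, and fix a basis $C$ of $G$. Choose $m_*\in M$ and $c_*\in C$. Let $\pi:G\to M$ be the retraction which sends all of $Z$ to $m_*$.

For each $c\in C$ choose finite sets $m(c)\subseteq M$, $z(c)\subseteq Z$ and $s(c)\subseteq C$, with $m_*\in m(c)$ and $c_*\in s(c)$, such that
$$c\in\langle m(c)\cup z(c)\rangle\subseteq\langle s(c)\rangle .$$
Call a nonempty $I\subseteq C$ **closed** if $s(c)\subseteq I$ for all $c\in I$. For closed $I$ put
$$G_I=\langle I\rangle,\qquad M_I=M\cap G_I,\qquad Z_I=\bigcup_{c\in I}z(c).$$
Unions and intersections of nonempty families of closed sets are closed. The set $C$ is closed, and $M_C=M$. Every $X\subseteq G$ lies in $G_I$ for a closed $I$ of size at most $|X|+\aleph_0$. The map $I\mapsto M_I$ preserves unions of chains.

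**Lemma 2.1.** *Let $I\subseteq J$ be closed.*

(a) *$M_I$ is generated by $\pi(I)$ and is a retract of $M$. Moreover $G_I=M_I[Z_I]$.*

(b) *The algebra $B=\langle I\cup M_J\rangle$ equals $M_J[Z_I]$, and $B[Z_J\setminus Z_I]=G_J$.*

(c) *$M_J/M_I$ is essentially free.*

(d) *If some element of $\langle I\cup M\rangle$ is stably primitive in $G/G_I$, then $M/M_I$ has a stably primitive element.*

PROOF: Since $I$ is closed, $G_I=\langle M_I\cup Z_I\rangle$ and $m_*\in M_I$. Hence $\pi(G_I)=M_I$. If $\rho:G\to G_I$ is a retraction, then $\pi\rho$ retracts $M$ onto $M_I$. So the natural map $M_I[Z_I]\to M[Z]$ is injective, and its image is $G_I$. This proves (a), and (b) follows from (a) for $I$ and $J$.

Since $G_J/G_I$ is free, $B/G_I$ is essentially free by (b). By (1) and (2), the base change of $B/G_I=M_J[Z_I]/M_I[Z_I]$ along $\pi:G_I\to M_I$ is $M_J/M_I$. This gives (c).

For (d), take $J=C$. The given element is stably primitive in $B/G_I$ by Lemma 1.2(b), and we apply the same base change. ∎

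**Lemma 2.2.** *If $I\subseteq J$ are closed and $M_J$ is free of rank $>|I|+\aleph_0$, then $M/M_I$ has a stably primitive element.*

PROOF: Let $X$ be a basis of $M_J$. As $M_I$ has rank at most $|I|$, there is $d\in X$ with $M_I\subseteq\langle X\setminus\{d\}\rangle$. A new variable $w$ is stably primitive in $M_J[w]/M_I$, because $M_J/M_I$ is essentially free. The automorphism of $M_J[w]=F(X\cup\{w\})$ which interchanges $d$ and $w$ fixes $M_I$ pointwise. So $d$ too is stably primitive in $M_J[w]/M_I$. By Lemma 1.2(b) it is stably primitive in $M_J/M_I$, and then in $M/M_I$. ∎

**Theorem 2.3.** *$M$ is free if and only if $M/M_I$ has a stably primitive element for every closed $I$ with $|I|<\lambda$.*

PROOF: The condition is necessary by Lemma 2.2 with $J=C$.

Assume the condition, and let $\{a_\alpha:\alpha<\lambda\}$ generate $M$. We build a continuous increasing chain of closed sets $I_\alpha$ ($\alpha<\lambda$) with $|I_\alpha|\le|\alpha|+\aleph_0$. Let $I_0$ be any countable closed set.

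Given $I_\alpha$, put $J_0=I_\alpha$. Given $J_n$, choose $y_n$ stably primitive in $M/M_{J_n}$. Then choose a closed $J_{n+1}\supseteq J_n$ with $J_{n+1}\setminus J_n$ countable and $y_n,a_\alpha\in M_{J_{n+1}}$. By Lemmas 2.1(c) and 1.2(b), $y_n$ is stably primitive in $M_{J_{n+1}}/M_{J_n}$. Put $I_{\alpha+1}=\bigcup_nJ_n$. By Lemma 2.1(a), $M_{I_{\alpha+1}}$ is countably generated over $M_{I_\alpha}$. So $M_{I_{\alpha+1}}/M_{I_\alpha}$ is free by Theorem 1.3.

The union of the $M_{I_\alpha}$ is $M$. By Lemma 1.2(c), $M=M_{I_0}[E]$ for some $E$, which is infinite because $\lambda$ is uncountable. Since $Z_{I_0}$ is countable,
$$M\cong M_{I_0}[Z_{I_0}][E]=G_{I_0}[E],$$
and this algebra is free. ∎

**Theorem 2.4.** *If $\lambda$ is a limit cardinal and $M$ is almost free, then $M$ is free. Thus every member of $\mathrm{EINC}(T)$ is a successor cardinal.*

PROOF: We verify the condition of Theorem 2.3. Let $I$ be closed with $\mu=|I|+\aleph_0<\lambda$. Starting from $I$, choose an increasing chain of closed sets $I_\xi$ ($\xi<\mu^+$) of size at most $\mu$ such that the $M_{I_\xi}$ increase strictly. Let $J_0$ be its union. Then $|J_0|=\mu^+<\lambda$, and $M_{J_0}$ has rank $\mu^+$.

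Next choose increasing closed sets $J_n$ and subalgebras $N_n$ with
$$M_{J_n}\subseteq N_n\subseteq M_{J_{n+1}}.$$
If $\lambda$ is regular, keep $|J_n|<\lambda$ and take the $N_n$ from a chain witnessing almost freeness. If $\lambda$ is singular, fix a regular $\kappa>\mu^+$ and a club of $[M]^{<\kappa}$ as in the definition. In that case keep $|J_n|<\kappa$, and let the $N_n$ be generated by an increasing sequence of members of the club.

In both cases $J=\bigcup_nJ_n$ is closed and $M_J=\bigcup_nN_n$ is free. Its rank is at least $\mu^+$, as it retracts onto $M_{J_0}$. So Lemma 2.2 applies. ∎

**Remark 2.5.** In [MSS] almost freeness is phrased for all $\lambda$ by means of chains of length $\mathrm{cf}(\lambda)$, and singular $\lambda$ are excluded by citing [Sh]. As [MeSh2] notes, this requires a sufficiently strong notion of almost freeness at singular cardinals.

A chain alone is indeed not enough. Let $R$ be the ring of upper triangular $2\times2$ matrices over $\mathbb F_2$, and let $P=Re_{22}$ and $Q=Re_{11}$. Then $R=P\oplus Q$, and $Q$ embeds into $P$. So the projective module $P^{(\omega_\omega)}$ is the union of the chain of smaller free submodules $P^{(\omega_n)}\oplus Q^{(\omega_n\cdot2\setminus\omega_n)}$. It is not free, since multiplication by $e_{12}$ has equal kernel and image on $P$ but not on $R$. Theorems 3.3 and 3.4 below do not depend on the convention at singular cardinals.

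## 3. Above θ, EINC(*T*) is empty or contains every successor cardinal

**Definition 3.1** ([MSS])**.** $\mathrm{Pr}_1(T)$ holds if there are countably generated algebras $A\subseteq B$ such that

(i) $A$ is free;

(ii) $B[W]/A$ is free for a countable set $W$;

(iii) $*_A\{B:n<\omega\}/A$ is not free.

In [MSS] both algebras in (iii) carry an additional free factor $F_{\aleph_0}$. The two versions are equivalent, by base change along the inclusion $A\to A*F_{\aleph_0}$ and along a retraction $A*F_{\aleph_0}\to A$.

Suppose that $A$ is a retract of $B$, as it is under (ii). We write $D_S=*_A\{B:s\in S\}$, with $D_\emptyset=A$. For $S\subseteq S'$ the algebra $D_S$ is a retract of $D_{S'}$.

**Lemma 3.2.** *Let $A\subsetneq B$ be countably generated, with $A$ a retract of $B$. Let $|Y|+\aleph_0<\lambda$. Then $D_\lambda[Y]$ has rank $\lambda$, and if it is free, then $D_\omega/A$ is free.*

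PROOF: The rank is at most $\lambda$. If it were smaller, we would have $D_\lambda[Y]=D_S[Y]$ for some $S\subsetneq\lambda$. Pick $s\notin S$. Map the $s$-th copy of $B$ identically to $B$, retract the other copies to $A$, and send $Y$ into $A$. The resulting homomorphism maps $D_\lambda[Y]$ onto $B$ and $D_S[Y]$ into $A$, a contradiction.

Now let $X$ be a basis of $D_\lambda[Y]$. Each member of $X$ involves only finitely many copies of $B$. Each copy of $B$, and each member of $Y$, lies in the subalgebra generated by countably many members of $X$. Closing off in $\omega$ steps, we find $S\subseteq\lambda$ of size at most $|Y|+\aleph_0$ and $X_0\subseteq X$ with $D_S[Y]=\langle X_0\rangle$.

Add $\aleph_0$ new indices to $S$ and close off again, making only countably many additions at each step. This gives $S'\supseteq S$ with $|S'\setminus S|=\aleph_0$ and $D_{S'}[Y]=\langle X_1\rangle$, where $X_0\subseteq X_1\subseteq X$. Thus
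$$D_{S'}[Y]=D_S[Y]*_AD_{S'\setminus S}$$
is free over $D_S[Y]$. By (2), base change along a retraction $D_S[Y]\to A$ shows that $D_{S'\setminus S}/A$ is free. ∎

**Theorem 3.3.** *If $\mathrm{Pr}_1(T)$ holds, then there is an essentially free non-free algebra of every uncountable rank $\lambda$. If $\lambda$ is a successor cardinal, it can be chosen almost free.*

PROOF: Let $A,B,W$ witness $\mathrm{Pr}_1(T)$, and write $B[W]=A[E]$. For every $S$ the algebra
$$D_S[W\times S]=*_A\{B[W]:s\in S\}=A[E\times S]$$
is free. Let $\aleph_0\le|Y|<\lambda$. Then $D_\lambda[Y]$ is essentially free. By (iii) and Lemma 3.2, it has rank $\lambda$ and is not free.

If $\lambda=\mu^+$, take $|Y|=\mu$. For $\alpha<\lambda$ the algebra $D_\alpha[Y]\cong D_\alpha[W\times\alpha][Y]$ is free of rank $\mu$. These algebras form a continuous chain with union $D_\lambda[Y]$. ∎

**Theorem 3.4.** *If some essentially free algebra of rank $\lambda>\theta$ is not free, then $\mathrm{Pr}_1(T)$ holds.*

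PROOF: Let $M$ be such an algebra, and use the notation of Section 2. Suppose that $\mathrm{Pr}_1(T)$ fails. We first extract a finite configuration from this assumption. Below, $\bar x,\bar y_0,\bar y_1,\dots$ are pairwise disjoint tuples of distinct variables.

**Claim.** *Let $I$ be closed with $|I|<\lambda$. There are finite tuples without repetitions $\bar p\subseteq I$ and $\bar q\subseteq C\setminus I$, with $\bar p$ nonempty, a finite tuple of terms $\bar\sigma$, a number $k\ge1$ and a term $t$ such that:*

(4) *$\bar\sigma(\bar p,\bar q)$ is a tuple of elements of $M$;*

(5) *the element $t(\bar x,\bar\sigma(\bar x,\bar y_0),\dots,\bar\sigma(\bar x,\bar y_{k-1}))$ is stably primitive in $F(\bar x,\bar y_0,\dots,\bar y_{k-1})/F(\bar x)$.*

PROOF: Since $M_I\ne M$, there is a countable closed $u$ with $M_u\not\subseteq G_I$. Put
$$v=u\cap I,\qquad A=G_v,\qquad B=\langle v\cup M_u\rangle,\qquad W=Z_u\setminus Z_v .$$
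Then $v$ is closed, $A\subsetneq B$ are countably generated, $A$ is free and $W$ is countable. By Lemma 2.1(b), $B[W]=G_u=A[u\setminus v]$. So (i) and (ii) of Definition 3.1 hold, and therefore $D_\omega/A$ is free. As $B\neq A$, a basis of $D_\omega$ over $A$ is nonempty. Let $d$ belong to one.

Consider
$$H=D_\omega[W\times\omega]=*_A\{G_u:n<\omega\}=F(v)[(u\setminus v)\times\omega].$$
The element $d$ belongs to a basis of $H$ over $F(v)=A$. Let $j_n:G_u\to H$ be the $n$-th canonical map. It fixes $v$ and sends $c\in u\setminus v$ to $(c,n)$. The algebra $D_\omega$ is generated by $v$ and the sets $j_n(M_u)$. Hence
$$d=t(\bar p,j_0(\bar m),\dots,j_{k-1}(\bar m))$$
for some $k\ge 1$, some term $t$, and finite tuples $\bar p\subseteq v$ and $\bar m\subseteq M_u$. Enlarging $\bar p$, we may assume that it is nonempty and that $\bar m=\bar\sigma(\bar p,\bar q)$, where $\bar q\subseteq u\setminus v$ and neither $\bar p$ nor $\bar q$ has repetitions. Then (4) holds, and
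$$d=t\bigl(\bar p,\bar\sigma(\bar p,j_0(\bar q)),\dots,\bar\sigma(\bar p,j_{k-1}(\bar q))\bigr).$$

Apply base change along a retraction $F(v)\to F(\bar p)$. It shows that the same expression is stably primitive in $F(\bar p)[(u\setminus v)\times\omega]/F(\bar p)$. By Lemma 1.2(b) we may discard the variables of $(u\setminus v)\times\omega$ outside $j_0(\bar q),\dots,j_{k-1}(\bar q)$. This is (5). ∎

As $M$ is not free, Theorem 2.3 gives a closed $I_0$ of size $<\lambda$ such that

(6) $M/M_{I_0}$ has no stably primitive element.

Let $\kappa=(|I_0|+\theta)^+$, so that $\kappa\le\lambda$. Extend $I_0$ to a continuous increasing chain of closed sets $I_\alpha$ ($\alpha<\kappa$) of size $<\kappa$, as follows. Given $I_\alpha$, take $\bar p_\alpha,\bar q_\alpha,\bar\sigma_\alpha,k_\alpha,t_\alpha$ from the Claim, and let $I_{\alpha+1}$ contain $\bar q_\alpha$.

For limit $\alpha$, the finite tuple $\bar p_\alpha$ lies in some $I_\beta$ with $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for a stationary set of $\alpha>\beta$. There are fewer than $\kappa$ finite tuples in $I_\beta$, and only $\theta<\kappa$ terms. So on a stationary subset $S$ of this set, $(\bar p_\alpha,\bar\sigma_\alpha,k_\alpha,t_\alpha)$ has a constant value $(\bar p,\bar\sigma,k,t)$ and $\bar q_\alpha$ has constant length.

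Choose $\alpha_0<\dots<\alpha_{k-1}$ in $S$ and put
$$y=t\bigl(\bar p,\bar\sigma(\bar p,\bar q_{\alpha_0}),\dots,\bar\sigma(\bar p,\bar q_{\alpha_{k-1}})\bigr).$$
By (4), $y\in\langle I_\beta\cup M\rangle$. Since $\bar q_\alpha\subseteq I_{\alpha+1}\setminus I_\alpha$, the tuples $\bar q_{\alpha_i}$ are pairwise disjoint and lie in $C\setminus I_\beta$. Hence, by (5), $y$ is stably primitive in
$$F(\bar p,\bar q_{\alpha_0},\dots,\bar q_{\alpha_{k-1}})/F(\bar p).$$
Apply base change along the inclusion $F(\bar p)\subseteq G_{I_\beta}$, and then add the remaining members of $C$ by Lemma 1.2(b). We find that $y$ is stably primitive in $G/G_{I_\beta}$.

By Lemma 2.1(d), $M/M_{I_\beta}$ has a stably primitive element. Since $M_{I_\beta}/M_{I_0}$ is essentially free, this element is stably primitive in $M/M_{I_0}$ by Lemma 1.2(c). This contradicts (6). ∎

The Theorem of the introduction follows. If $\mathrm{Pr}_1(T)$ fails, then (A) holds by Theorem 3.4. If $\mathrm{Pr}_1(T)$ holds, then (B) holds by Theorems 3.3 and 2.4. Clearly (A) and (B) exclude each other.

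## 4. The bound θ cannot be lowered

We use the following results of Bergman [Be, §2]. Let $R$ be the coproduct of a family of nonzero associative unital algebras $R_i$ over a field $K$. Then every projective $R$-module is a direct sum of modules induced from projective $R_i$-modules. Moreover, the commutative monoid of isomorphism types of finitely generated projective $R$-modules is the pushout of the corresponding monoids of the $R_i$ over that of $K$.

**Theorem 4.1.** *For every infinite cardinal $\kappa$ there is a variety $T$ with $|\tau|=\kappa$ such that $\mathrm{EINC}(T)$ is the set of successor cardinals $\le\kappa$.*

PROOF: Let $R$ be the coproduct over $\mathbb F_2$ of $\kappa$ copies $R_i$ of the ring of all $2\times2$ matrices over $\mathbb F_2$. Then $|R|=\kappa$. Let $T$ be the variety of $R$-modules, and let $P_i$ be induced from the simple $R_i$-module. Thus $P_i\oplus P_i\cong R$.

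Every projective module $P$ is a direct sum of copies of the $P_i$, so $P^{(\omega)}$ is free. A pair satisfying (ii) of Definition 3.1 has the form $B=A\oplus P$ with $P$ projective, and then $D_\omega=A\oplus P^{(\omega)}$. Hence $\mathrm{Pr}_1(T)$ fails. By Theorems 3.4 and 2.4, $\mathrm{EINC}(T)$ contains only successor cardinals $\le\kappa$.

Conversely, let $\mu$ be infinite with $\mu^+\le\kappa$. For $\alpha\le\mu^+$ put
$$N_\alpha=R^{(\mu)}\oplus\bigoplus_{i<\alpha}P_i .$$
We have $P_i\oplus R^{(\omega)}\cong R^{(\omega)}$. So $N_\alpha$ is free for $\alpha<\mu^+$, and $N_{\mu^+}$ is almost free and essentially free of rank $\mu^+$.

Suppose that $N_{\mu^+}$ has a basis. Then club many $N_\alpha$ are generated by subsets of it, so $\bigoplus_{\alpha\le i<\beta}P_i$ is free for some $\alpha<\beta$. This module maps onto $R$, and so does some finite subsum $\bigoplus_{i\in S}P_i$. That subsum therefore has $R$ as a direct summand.

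By Bergman's result, the monoid of finitely generated projectives is presented by generators $e=[R]$ and $p_i=[P_i]$ with the relations $2p_i=e$. The word $\sum_{i\in S}p_i$ contains neither $e$ nor any $2p_i$, so no relation applies to it. Hence it is not equal to any $e+x$, a contradiction. ∎

Thus every initial segment of the class of successor cardinals is the spectrum of some variety. We do not know whether, for uncountable $\tau$, other patterns can occur among the cardinals $\le|\tau|$.

## 5. Freeness of projective algebras transfers between cardinals

An algebra is **projective** if it is a retract of a free algebra. Categoricity of the class of projective modules is treated in [Tr] and [Zh]. Our dichotomy gives a transfer theorem in every variety.

**Theorem 5.1.** *Suppose that for some uncountable $\lambda$ every projective algebra of rank $\lambda$ is free. Then every projective algebra of cardinality $>\theta$ is free.*

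PROOF: Essentially free algebras are projective, so (B) fails and (A) holds. It suffices to show that every projective algebra is essentially free.

**Claim.** *Let $A\subseteq B$ be countably generated, where $A$ is projective and $B$ is a retract of some $A[X]$ by maps fixing $A$. Then $B/A$ is essentially free.*

PROOF: Let $B'=B[w]$ for a new variable $w$, and form the algebras $D_S$ from the pair $A\subsetneq B'$. Then $D_\lambda$ is a retract of $A[(X\cup\{w\})\times\lambda]$, so it is projective. By Lemma 3.2 it has rank $\lambda$, and hence it is free. By the same lemma, $D_\omega=A[E]$ for some $E$. Now $B'[E]=B'*_AD_\omega$ is isomorphic to $D_\omega$ over $A$. So $B'[E]/A$ is free. ∎

Let $P$ be the image of an idempotent endomorphism $r$ of $F(C)$, with $C$ infinite. Fix $c_*\in C$. For $c\in C$ choose a finite $s(c)\subseteq C$ containing $c_*$ with $r(c)\in F(s(c))$. Define closed sets from $s$ as in Section 2. For closed $I$ put $P_I=r(F(I))$, which is a retract of $F(I)$.

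Let $I$ and $u$ be closed, with $u$ countable, and put $v=I\cap u$. Then $F(I\cup u)=F(I)*_{F(v)}F(u)$. A retract of a pushout square is a pushout square, so
$$P_{I\cup u}=P_I*_{P_v}P_u .$$
Consider the maps
$$P_u\subseteq F(v)[u\setminus v]\longrightarrow P_v[u\setminus v]\longrightarrow P_u .$$
The first arrow applies $r$ to $F(v)$ and fixes the variables in $u\setminus v$. The second fixes $P_v$ and sends each $c\in u\setminus v$ to $r(c)$. The two arrows compose to $r$, which is the identity on $P_u$. So the Claim applies to $P_v\subseteq P_u$. By base change, $P_{I\cup u}/P_I$ is essentially free.

Write $C$ as the union of a continuous chain of closed sets which starts with a countable $I_0$ and adds one countable closed set at each step. By Lemma 1.2(c), $P/P_{I_0}$ is essentially free. Finally, $P_{I_0}*F_\lambda$ is projective of rank $\lambda$, hence free. Therefore $P$ is essentially free. ∎
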